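\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{tikz}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\vH{v\mathcal{H}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{question}{Question}

\begin{document}

\title[Polynomial geodesic growth by rearranging letters]{A short proof of polynomial geodesic growth\\ for a virtually Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bishop and Elder found a virtually 2-step nilpotent group and a generating set for which the geodesic growth is at most a polynomial of degree $8$.
Their argument depends on a case-by-case construction of geodesics in the Heisenberg group.
We obtain the same bound directly from the defining relations, by sliding the letters of a word two at a time.
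\end{abstract}

\maketitle

\section*{Introduction}

A word in the generators of a group is a \emph{geodesic} if no shorter word represents the same element, and the \emph{geodesic growth} function records how many geodesics have length at most $n$.

Bridson, Burillo, Elder and \v Suni\'c~\cite{BBES} proved that this function is exponential for every nilpotent group that is not virtually cyclic, but can be polynomial for a finite extension of $\mathbb Z^2$.
Bishop and Elder~\cite{BE} gave the first polynomial example that is not virtually abelian: an index $2$ extension $\vH$ of the discrete Heisenberg group, for which they proved a bound of degree $8$.
Bodart~\cite{Bodart} later established a general criterion for virtually nilpotent groups, using Stoll's results~\cite{Stoll} on 2-step nilpotent Lie groups.
That criterion also gives a polynomial bound for $\vH$, but does not specify its degree.

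The main step for Bishop and Elder is that each element of the Heisenberg group has a geodesic made of a few powers of the generators.
They extract this from Blach\`ere's computation of the word metric~\cite{Blachere}, by reducing modulo symmetries and then inspecting a geodesic in each of his cases.
A statement of the same kind had been proved by Ammann~\cite{Ammann}, who treats the cases of an isoperimetric problem for lattice paths.
Alekseev and Magdiev~\cite{AM} describe all the geodesics, using the length formulae and polyominoes of minimal perimeter.

In this note we prove the theorem of Bishop and Elder, with the same generating set and degree, without finding a geodesic or the length of any element of the Heisenberg group.
We take an arbitrary word, view it as a lattice path, and slide its vertical steps sideways in pairs, preserving the signed area, until at most one of them lies strictly between the leftmost and rightmost columns (see Lemma~\ref{lem:three-blocks}).
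The argument has no cases and relies on no earlier result.

The area interpretation is standard (see, for example,~\cite{AM,Ammann}).
Varying two coordinates against each other until one becomes extreme is a familiar device in combinatorial optimisation, as in the pipage rounding of Ageev and Sviridenko~\cite{AS}.
Our contribution is to apply it to the letters of a word.
The two short deductions that follow the lemma are those of~\cite{BE}.

\section{Geodesics in the Virtually Heisenberg Group}

We write $A^*$ for the set of words over an alphabet $A$, including the empty word.
A word $w$ has length $|w|$ and represents the group element $\overline w$.
With the convention $[g,h]=ghg^{-1}h^{-1}$, the group of Bishop and Elder is
\[
	\vH=\left\langle a,b,t \mid [a,[a,b]]=[b,[a,b]]=t^2=1,\ tat=b\right\rangle .
\]
It is generated by $S=\{a,a^{-1},t\}$, and $\gamma_S(n)$ denotes the number of geodesics in $S^*$ of length at most $n$.
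We also use words over $X=\{a,a^{-1},b,b^{-1}\}$.

Let $v\in X^*$, let $x$ be the exponent sum of $a$ in $v$, and let $b^{e_1},\dots,b^{e_m}$, with $e_i=\pm1$, be the occurrences of $b^{\pm1}$ in $v$ from left to right.
The \emph{position} $p_i$ of the $i$th occurrence is the exponent sum of $a$ in the part of $v$ that precedes it.
If $a$ is drawn as a step right and $b$ as a step up, as in Figure~\ref{fig:slide}, then $p_i$ is the column of the $i$th vertical step.

The element $c=[a,b]$ commutes with $a$ and $b$, and $aba^{-1}=cb$.
Hence $a^pb^ea^{-p}=c^{ep}b^e$ for all $p,e\in\mathbb Z$, and so
\begin{equation}\label{eq:area}
	\overline v
	=(a^{p_1}b^{e_1}a^{-p_1})\cdots(a^{p_m}b^{e_m}a^{-p_m})\,a^x
	=c^{\sum e_ip_i}\;b^{\sum e_i}\;a^x .
\end{equation}
Thus any rearrangement of the letters of $v$ that preserves $\sum e_ip_i$ also preserves $\overline v$.

\begin{figure}[ht!]
\centering
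\begin{tikzpicture}[scale=.75,>=stealth]
	\draw[gray!35] (0,-1) grid (6,2);
	\draw[dashed] (0,2.4) -- (0,-1.4) node[below] {$L$};
	\draw[dashed] (6,2.4) -- (6,-1.4) node[below] {$R$};
	\draw[very thick,blue,->] (0,0) -- (1,0) -- (1,-1) -- (4,-1) -- (4,0) -- (5,0) -- (5,1) -- (6,1) -- (6,2);
	\fill (0,0) circle (3pt);
	\draw[thick,->] (7,.5) -- (8,.5);
	\begin{scope}[xshift=9cm]
		\draw[gray!35] (0,-1) grid (6,2);
		\draw[dashed] (0,2.4) -- (0,-1.4) node[below] {$L$};
		\draw[dashed] (6,2.4) -- (6,-1.4) node[below] {$R$};
		\draw[very thick,blue,->] (0,0) -- (0,-1) -- (2,-1) -- (2,0) -- (6,0) -- (6,2);
		\fill (0,0) circle (3pt);
	\end{scope}
\end{tikzpicture}
\caption{The slides $(1,4,5,6)\to(0,3,5,6)\to(0,2,6,6)$ of the positions turn $ab^{-1}a^3babab$ into $b^{-1}a^2ba^4b^2$. Both words represent $c^{14}b^2a^6$.}\label{fig:slide}
\end{figure}

Writing a block of letters $b^{\pm1}$ over $S$ costs two letters $t$, however long the block is.
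We therefore gather these letters into few blocks.

\begin{lemma}\label{lem:three-blocks}
	The letters of any word $v\in X^*$ can be rearranged, without changing $\overline v$, into a word
	\[
		u_0\,v_1\,u_1\,v_2\,u_2\,v_3\,u_3
	\]
	with each $u_i\in\{a,a^{-1}\}^*$ and each $v_i\in\{b,b^{-1}\}^*$.
\end{lemma}

\begin{proof}
Delete the letters $b^{\pm1}$ from $v$ and call the resulting (unreduced) word $u$.
The exponent sums of consecutive prefixes of $u$ differ by $1$, so together they fill an interval of integers $I=\{L,L+1,\dots,R\}$.
This interval contains $p_1,\dots,p_m$.

Suppose that $p_i$ and $p_j$, with $i\neq j$, both lie strictly between $L$ and $R$.
Apply the slide
\[
	(p_i,\,p_j)\longmapsto(p_i+e_i,\ p_j-e_j)
\]
repeatedly, stopping as soon as one of the two numbers equals $L$ or $R$.
Both stay in $I$, and each slide changes $\sum_k e_kp_k$ by $e_i^2-e_j^2=0$.
We have reduced the number of indices $k$ with $L<p_k<R$, and we continue in this way until at most one such index remains.

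The numbers $p_1,\dots,p_m$ now take at most three values, all in $I$.
For each of these values $p$, choose one prefix of $u$ with exponent sum $p$, and insert directly after it all the letters $b^{e_k}$ with $p_k=p$.
This gives a rearrangement of $v$ of the required form, and it represents $\overline v$ by~\eqref{eq:area}.
\end{proof}

Trading four blocks for three now shortens a word over $S$.

\begin{corollary}\label{cor:seven}
	The letter $t$ occurs at most $7$ times in any geodesic over $S$.
\end{corollary}

\begin{proof}
Prefixes of geodesics are geodesics, so it is enough to shorten a word
\[
	w=w_0\,(tw_1t)\,w_2\,(tw_3t)\,w_4\,(tw_5t)\,w_6\,(tw_7t),
	\qquad w_i\in\{a,a^{-1}\}^* .
\]
Since $t^2=1$ and $tat=b$, we may replace each bracket $tw_it$ by a copy of $w_i$ with $b^{\pm1}$ in place of $a^{\pm1}$.
This gives a word $v\in X^*$ of length $|w|-8$ with $\overline v=\overline w$.
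Rearrange $v$ as in Lemma~\ref{lem:three-blocks}, and make the reverse replacement on each of $v_1$, $v_2$ and $v_3$.
The result is a word over $S$ that represents $\overline w$ and has length $|v|+6=|w|-2$.
\end{proof}

It remains only to count.

\begin{theorem}[Bishop and Elder~\cite{BE}]\label{thm:main}
	The function $\gamma_S$ is bounded above by a polynomial of degree $8$.
\end{theorem}

\begin{proof}
A geodesic contains neither $aa^{-1}$ nor $a^{-1}a$.
By Corollary~\ref{cor:seven}, a geodesic of length at most $n$ is therefore a word $a^{m_0}ta^{m_1}\cdots ta^{m_k}$ with $0\leq k\leq7$ and integers $-n\leq m_i\leq n$.
Hence
\[
	\gamma_S(n)\leq\sum_{k=0}^{7}(2n+1)^{k+1}\leq 8(2n+1)^8 . \qedhere
\]
\end{proof}

\section{Remarks and open questions}

Applied to a geodesic over $X$, Lemma~\ref{lem:three-blocks} produces a geodesic that is a product of at most seven powers of $a$ and $b$, where Bishop and Elder obtain six from Blach\`ere's formulae.
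The difference costs nothing, because only the powers of $b$ require the letter $t$, and both forms have three of those.

We do not claim that the exponent $8$ is sharp.
Computations led Bishop and Elder~\cite{BE} to conjecture a positive answer to the following question, which our argument does not settle.

\begin{question}[Exact degree]
	Does $\gamma_S(n)/n^6$ lie between two positive constants for all $n\geq1$?
\end{question}

The proof of Lemma~\ref{lem:three-blocks} uses two features of this example: there is only one sum to preserve, and the available positions fill an interval of integers.
Either may fail for another 2-step nilpotent group or another generating set.

\begin{question}[Other groups and generating sets]
	Can a rearrangement argument give explicit degree bounds for all the virtually 2-step nilpotent groups and generating sets that have polynomial geodesic growth by Bodart's criterion~\cite{Bodart}?
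\end{question}

\end{document}
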